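\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\LL}{\bm{\mathcal L}}
\newcommand{\MM}{\bm{\mathcal M}}
\newcommand{\T}{\bm T}
\newcommand{\uu}{\bm u}
\newcommand{\UU}{\bm U}
\newcommand{\zz}{\bm z}
\newcommand{\f}{\bm f}
\newcommand{\q}{\mathfrak q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal generation results for elliptic systems]{Optimal generation results in $L^p$ spaces for elliptic systems with unbounded coefficients coupled at the first order}
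\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic systems, unbounded coefficients, analytic semigroups, domain characterization, optimal constants}
\subjclass[2020]{35J47, 35K45, 47D06}

\begin{abstract}
We study the operator $\dv(Q\nabla\,\cdot\,)+\sum_iB^iD_i-V$ in $L^p(\Rd;\C^m)$, $1<p<\infty$, when the symmetric matrices $B^i$ are controlled by the potential. For $d,m\ge2$ we find the necessary and sufficient condition on $p$ and on the structural constants for all such operators to generate an analytic semigroup on the intersection of the domains of the diffusion and of the potential. The condition depends neither on $d$ nor on $m$. If the diffusion and the potential vary slowly, we obtain generation for every $p\in(1,\infty)$ under a weaker condition, which is independent of $p$ and is also optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operators
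\begin{equation}\label{op}
\A\uu=\dv(Q\nabla\uu)+\sum_{i=1}^dB^iD_i\uu-V\uu=:\A_0\uu+\sum_{i=1}^dB^iD_i\uu-V\uu,
\end{equation}
where $\uu:\Rd\to\C^m$, the $d\times d$ matrix $Q$ is positive definite, $B^i$ and $V$ are $m\times m$ matrices and the $B^i$ are symmetric. All the coefficients may be unbounded. We ask when $\A$ generates an analytic semigroup in $L^p(\Rd;\C^m)$ with domain
\[
D_p=\{\uu\in L^p\cap W^{2,p}_{\rm loc}:\ \A_0\uu,\,V\uu\in L^p\}.
\]
As is customary, $V$ is comparable with a scalar function $v$, and the answer is sought in terms of the constants $\kappa$, $\theta$, $\gamma$ in the inequalities
\[
\sum_{i,j=1}^d(Q^{-1})_{ij}B^iB^j\le\kappa^2vI,\qquad\sum_{i=1}^dD_iB^i\ge-\theta vI,\qquad|Q^{1/2}\nabla v|\le\gamma v^{3/2}+C_\gamma .
\]

For scalar Schr\"odinger operators the last inequality was used by Davies \cite{Da} and Okazawa \cite{Ok}. Unbounded drifts were considered by Cannarsa and Vespri \cite{CV}. Metafune, Pr\"uss, Rhandi and Schnaubelt \cite{MPRS} and, for unbounded $Q$, Metafune, Pallara, Pr\"uss and Schnaubelt \cite{MPPS} treated the scalar problem under the condition
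\begin{equation}\label{scalar}
\frac{\theta}{p}+(p-1)\gamma\Big(\frac{\kappa}{p}+\frac{\gamma}{4}\Big)<1;
\end{equation}
see also Sobajima \cite{So}.

Our starting point is the extension of this theory to systems by Angiuli, Lorenzi, Mangino and Rhandi \cite[Theorem 3.4]{ALMR}. Their sufficient condition, recalled in Subsection \ref{app-2}, gets worse as $m$ grows and, for a given $\kappa>0$, fails when $p$ is close to $1$. Later descriptions of the domain concern potential, second-order or magnetic terms, but not a matrix-valued drift \cite{ALMR2,ALM1,ALM2,ALLR,ALL}. Such drifts, not necessarily symmetric, are handled in \cite{ALM3} by form methods, under an assumption which for \eqref{op} with $V=vI$ amounts to $\kappa<2$. That paper deals with extrapolation from $L^2$ and kernel estimates, rather than with the domain. To our knowledge, the condition in \cite{ALMR} has remained the best one for the question above.

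Here we determine the exact threshold. Set
\begin{gather}
\Phi(t,b)=\theta t+\Big(t-\frac12\Big)^2\kappa^2+\frac{\big[(p-1)\gamma-(1+(p-2)t)\,b\big]^2}{4(p-1)}-\frac{b^2}{4},\notag\\
\Lambda_p=\Lambda_p(\kappa,\theta,\gamma)=\inf_{t\ge0}\ \max_{|b|\le\kappa}\Phi(t,b).\label{Lambda}
\end{gather}
If $\Lambda_p<1$, then $(\A,D_p)$ generates an analytic contraction semigroup (Theorem \ref{main}). If $\Lambda_p\ge1$, with $\kappa,\theta,\gamma>0$ and $d,m\ge2$, then some operator with these constants is not even closed on $D_p$ (Theorem \ref{sharp}). For instance,
\begin{equation}\label{L2}
\Lambda_2=\Lambda_*+\frac{\kappa\gamma}{2}+\frac{\gamma^2}{4},\qquad
\Lambda_*=\Lambda_*(\kappa,\theta):=\begin{cases}\dfrac\theta2-\dfrac{\theta^2}{4\kappa^2},&\theta<\kappa^2,\\[3mm]\dfrac{\kappa^2}{4},&\theta\ge\kappa^2,\end{cases}
\end{equation}
so that for $p=2$ our condition is weaker than \eqref{scalar} as well.

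The other assumptions of \cite{ALMR} are also relaxed. The restriction on the growth of $Q$ disappears when $v$ diverges at infinity. The three conditions imposed there for $p>2$ are replaced by a single pointwise one, which they imply and which cannot be dropped (Example \ref{meyers}).

In Section \ref{sect-slow} we consider slowly varying $Q$ and $v$, a class which includes the examples in \cite{ALMR}. There, giving up contractivity, we obtain generation on $D_p$ for \emph{every} $p\in(1,\infty)$ as soon as $\Lambda_*<1$. In particular, the size of the drift is irrelevant if $\theta\le2$. This condition is optimal for all $d\ge1$ and $m\ge2$. We do not consider $p=1$, and we do not claim that the condition $\Lambda_p<1$ is optimal when $d=1$ or $m=1$.

As in \cite{Ok,MPRS,ALMR}, we test the equation with $v^{p-1}|\uu|^{p-2}\uu$. In \cite{ALMR} a fixed portion of the drift is integrated by parts, which corresponds to $t=1/p$. We leave this portion free and minimize the resulting quadratic form exactly, separating the modulus of $\uu$ from its direction, as is usual in the study of $L^p$-dissipativity (see \cite{CM}). The main point is that a saddle point of $\Phi$ can be realized by an operator whose drift rotates together with the solution.

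\medskip
\noindent{\bf Notation.}
Function spaces consist of $\C^m$-valued functions on $\Rd$, unless the context indicates otherwise. The norms of $L^p$ and $W^{k,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$, and $p'=p/(p-1)$. We set $\dv B=\sum_iD_iB^i$, $\q(u)=\langle Q\nabla u,\nabla u\rangle$ and $\q(\uu)=\sum_k\q(u_k)$. The derivative along $\xi\in\Rd$ is $D_\xi$. The formal adjoint of $\A$ is $\A^*=\A_0-\sum_iB^iD_i-\dv B-V^T$. The letter $C$ stands for constants which may change from line to line.

\section{The generation theorem}\label{sect-main}

Our standing assumptions are the following.

\begin{hyp}\label{H}
\begin{enumerate}[\rm(i)]
\item $Q=(q_{ij})$ and $B^1,\dots,B^d$ are real, symmetric and of class $C^1$, the matrix $Q(x)$ is positive definite for every $x$, and $V$ is real and measurable;
\item there are $v\in C^1(\Rd)$, with $c_0=\inf v>0$, and $c_1,\kappa,\theta\ge0$ such that, on $\Rd$ and for all $\xi,\xi_1,\dots,\xi_d\in\R^m$,
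\begin{gather}
\langle V\xi,\xi\rangle\ge v|\xi|^2,\qquad|V\xi|\le c_1v|\xi|,\label{pot}\\
\Big|\sum_{i=1}^dB^i\xi_i\Big|^2\le\kappa^2v\sum_{i,j=1}^dq_{ij}\langle\xi_i,\xi_j\rangle,\qquad\langle(\dv B)\xi,\xi\rangle\ge-\theta v|\xi|^2;\label{drift}
\end{gather}
\item $\q(v)^{1/2}\le\gamma v^{3/2}+C_\gamma$ for some $\gamma,C_\gamma\ge0$;
\item there is $\phi\in C^1(\Rd)$ such that $\phi(x)\to\infty$ as $|x|\to\infty$ and $\q(\phi)\le Cv$.
\end{enumerate}
\end{hyp}

If $v$ diverges at infinity, (iv) follows from (iii) by taking $\phi=\log v$. The next assumption is in force only where it is mentioned.

\begin{hypo}\label{O}
There is $c_2>0$ such that, on $\Rd$ and for all $\xi,\xi'\in\Rd$,
\[
|\langle(D_\xi Q)\xi',\xi'\rangle|\le c_2\sqrt v\,|Q^{-1/2}\xi|\,\langle Q\xi',\xi'\rangle .
\]
\end{hypo}

By \eqref{pot}, $D_p=\{\uu\in W^{2,p}_{\rm loc}:v\uu,\A_0\uu\in L^p\}$. We also use the spaces
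\begin{align*}
D_p(\A)&=\{\uu\in W^{2,p}_{\rm loc}:\ v\uu,\,\A\uu\in L^p\},\\
D_{p,\max}&=\{\uu\in W^{2,p}_{\rm loc}:\ \uu,\,\A\uu\in L^p\},\\
W_p&=\{\uu\in W^{2,p}_{\rm loc}:\ N_0\uu\in L^p\},
\end{align*}
where, for $\lambda\in\C$,
\[
N_\lambda\uu=(v+|\lambda|)|\uu|+\big((v+|\lambda|)\q(\uu)\big)^{1/2}+\sum_{k=1}^m|Q^{1/2}(D^2u_k)Q^{1/2}|.
\]
The space $W_p$ is complete for the norm $\|N_0\uu\|_p$.

\begin{theorem}\label{main}
Assume Hypotheses \ref{H} and let $p\in(1,\infty)$ satisfy $\Lambda_p(\kappa,\theta,\gamma)<1$.
\begin{enumerate}[\rm(a)]
\item The operator $(\A,D_p(\A))$ generates an analytic contraction semigroup $\T_p(t)$ in $L^p$, and $C_c^\infty$ is a core. Moreover,
\begin{equation}\label{res}
\|(v+|\lambda|)\uu\|_p\le C\|\lambda\uu-\A\uu\|_p,\qquad\uu\in D_p(\A),\quad\re\lambda\ge0,
\end{equation}
with $C=C(p,c_0,c_1,\kappa,\theta,\gamma,C_\gamma)$. If $\q(\phi)$ is bounded, then $D_p(\A)=D_{p,\max}$.
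\item If $p\le2$, then $D_p(\A)=D_p$. If Hypothesis \ref{O} holds, then $D_p(\A)=D_p=W_p$, whatever the value of $p$.
\item If also $\Lambda_q(\kappa,\theta,\gamma)<1$, then $\T_p(t)=\T_q(t)$ on $L^p\cap L^q$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{explicit}
Each value of $t$ in \eqref{Lambda} gives an explicit sufficient condition. Let $a=\sqrt{p-1}$. The choices $t=1/p$ and $t=1/(1+a)$ yield, respectively,
\begin{align}
\Lambda_p&\le\frac\theta p+(p-1)\gamma\Big(\frac\kappa p+\frac\gamma4\Big)+\frac{(p-2)^2}{4p^2}\kappa^2,\label{bound1}\\
\Lambda_p&\le\frac{\theta}{1+a}+\Big(\frac{a-1}{a+1}\Big)^2\frac{\kappa^2}{4}+\frac{a\kappa\gamma}{2}+\frac{a^2\gamma^2}{4}.\label{bound2}
\end{align}
Already \eqref{bound1} shows that Theorem \ref{main} contains \cite[Theorem 3.4]{ALMR}; see Subsection \ref{app-2}. By \eqref{bound2}, if Hypothesis \ref{H}(iii) holds for every $\gamma>0$ and $\theta+\kappa^2/4\le1$, we get contraction semigroups for all $p\in(1,\infty)$. Thus the obstruction near $p=1$ noted in \cite[Remark 3.5]{ALMR} is not intrinsic. Finally, $\Lambda_p(0,0,\gamma)=(p-1)\gamma^2/4$, and \eqref{L2} follows from $\Lambda_*=\min_{t\ge0}[\theta t+(t-\frac12)^2\kappa^2]$.
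\end{remark}

The proof of Theorem \ref{main} rests on two lemmas. The condition $\Lambda_p<1$ persists if $\gamma$ is slightly increased, so we may assume that $\gamma>0$. The function $\tilde v=v+C_\gamma/(\gamma\sqrt{c_0})$ then satisfies
\begin{equation}\label{vtilde}
v\le\tilde v\le Cv,\qquad\q(\log\tilde v)\le\gamma^2v .
\end{equation}
For $r>1$ and $\sigma\in\R$ we introduce the polynomial
\begin{equation}\label{P}
P_{r,\sigma}=(r-1)|X|^2+|Y|^2+X\cdot\big(H+(r\sigma-1)b\big)+(2\sigma-1)\,c\cdot Y+\sigma\,b\cdot H,
\end{equation}
where $X,H,b$ belong to a Euclidean space and $Y,c$ to another one. As shown in Subsection \ref{app-1},
\begin{equation}\label{minP}
-\min_{X,Y}P_{r,\sigma}=\frac{|H-(1+(r-2)\sigma)b|^2}{4(r-1)}-\frac{|b|^2}{4}+\Big(\sigma-\frac12\Big)^2(|b|^2+|c|^2).
\end{equation}

\begin{lemma}\label{weighted}
Under the assumptions of Theorem \ref{main}, let $(\LL,r,h)$ be one of the triples
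\[
(\A,p,1),\qquad(\A,p,\tilde v^{\,p-1}),\qquad(\A^*,p',\tilde v^{-1}).
\]
There are $\delta,C>0$, depending only on $p,\kappa,\theta,\gamma$, with the following property. Let $\Omega$ be a ball, and let $\uu\in W^{2,s}(\Omega)$, with $s>d$, and $\zeta\in C^1(\overline\Omega;\R)$ satisfy $\zeta\uu=0$ on $\partial\Omega$. Then, for $\varepsilon>0$ and $w=(|\uu|^2+\varepsilon)^{1/2}$,
\begin{align}
\delta\int_\Omega(\q(\uu)+vw^2)w^{r-2}h\zeta^2dx\le&-\re\int_\Omega\langle\LL\uu,\uu\rangle w^{r-2}h\zeta^2dx\notag\\
&+C\int_\Omega\q(\zeta)w^rh\,dx+\varepsilon\int_\Omega vw^{r-2}h\zeta^2dx.\label{w-eps}
\end{align}
Moreover,
\begin{equation}\label{w-0}
\delta\int_\Omega v|\uu|^rh\zeta^2dx\le-\re\int_\Omega\langle\LL\uu,\uu\rangle|\uu|^{r-2}h\zeta^2dx+C\int_\Omega\q(\zeta)|\uu|^rh\,dx,
\end{equation}
and \eqref{w-0} holds also for $\Omega=\Rd$, $\uu\in W^{2,r}_{\rm loc}$ and $\zeta\in C^1_c(\Rd;\R)$.
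\end{lemma}

\begin{proof}
Fix $t\ge0$ such that $\Lambda:=\max_{|b|\le\kappa}\Phi(t,b)<1$. Note that $\theta t\le\Phi(t,0)<1$. If $\LL=\A$ we set $\sigma=t$ and $G^i=B^i$. If $\LL=\A^*$ we set $\sigma=1-t$ and $G^i=-B^i$. Let
\[
\MM=\A_0+\sum_{i=1}^dG^iD_i+\sigma\dv G .
\]
Then $\MM-\LL$ equals $V+t\dv B$ or $V^T+t\dv B$. Hence
\begin{equation}\label{split}
-\re\langle\LL\uu,\uu\rangle\ge-\re\langle\MM\uu,\uu\rangle+(1-\theta t)vw^2-\varepsilon v.
\end{equation}

Consider the $\R^{2m+1}$-valued function $\UU=(\re\uu,\operatorname{Im}\uu,\sqrt\varepsilon)$, and let $G^i$ act on $\R^{2m+1}$ as $G^i\oplus G^i\oplus0$. Then $\re\langle\MM\uu,\uu\rangle=\langle\MM\UU,\UU\rangle$ and $\UU=w\bm\omega$, where $\bm\omega\in C^1(\overline\Omega)$ is a unit vector. For $j=1,\dots,d$ we set
\begin{gather*}
\partial_j=v^{-1/2}\sum_i(Q^{1/2})_{ji}D_i,\qquad\widehat G^j=v^{-1/2}\sum_i(Q^{-1/2})_{ji}G^i,\\
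X_j=\partial_j\log w,\qquad Y_j=\partial_j\bm\omega,\qquad H_j=\partial_j\log h,\\
b_j=\langle\widehat G^j\bm\omega,\bm\omega\rangle,\qquad c_j=\widehat G^j\bm\omega-b_j\bm\omega .
\end{gather*}
Since $Y_j\perp\bm\omega$, we have $\q(\uu)=vw^2(|X|^2+|Y|^2)$. By \eqref{drift}, the map $(\xi_j)\mapsto\sum_j\widehat G^j\xi_j$ has norm at most $\kappa$. So does its adjoint, whence $|b|^2+|c|^2\le\kappa^2$.

Put $g=h\zeta^2$. The symmetry of $G^i$ gives
\[
\sum_i\langle G^iD_i\UU,\UU\rangle=vw^2(b\cdot X+c\cdot Y).
\]
The functions $g\langle D_i\UU,\UU\rangle$ and $g\langle G^i\UU,\UU\rangle$ vanish on $\partial\Omega$. Integrating by parts, we therefore obtain
\begin{align*}
-\int_\Omega\langle\A_0\UU,\UU\rangle w^{r-2}g\,dx&=\int_\Omega vw^r\big[g\big((r-1)|X|^2+|Y|^2\big)+X\cdot\partial g\big]dx,\\
-\int_\Omega\langle(\dv G)\UU,\UU\rangle w^{r-2}g\,dx&=\int_\Omega vw^r\big[g(r\,b\cdot X+2\,c\cdot Y)+b\cdot\partial g\big]dx.
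\end{align*}
As $\partial g=gH+2h\zeta\partial\zeta$, the last three formulas give
\begin{equation}\label{identity}
-\re\int_\Omega\langle\MM\uu,\uu\rangle w^{r-2}g\,dx=\int_\Omega vw^rh\big[\zeta^2P_{r,\sigma}+2\zeta\,\partial\zeta\cdot(X+\sigma b)\big]dx .
\end{equation}

Let $\tau=1+(p-2)t$. For the first two triples, \eqref{vtilde} gives $|H|\le(p-1)\gamma$. For the third one we have $|H|\le\gamma$, $r-1=1/(p-1)$ and $1+(r-2)\sigma=\tau/(p-1)$. In all three cases \eqref{minP} yields
\[
-P_{r,\sigma}\le\frac{\big((p-1)\gamma+|\tau||b|\big)^2}{4(p-1)}-\frac{|b|^2}{4}+\Big(t-\frac12\Big)^2\kappa^2\le\Lambda-\theta t .
\]
Since $H,b,c$ are bounded, we also have $P_{r,\sigma}\ge\frac12\big((r-1)|X|^2+|Y|^2\big)-C$. A convex combination of the two inequalities shows that, for some $\delta>0$,
\[
P_{r,\sigma}+1-\theta t\ge2\delta(1+|X|^2+|Y|^2).
\]
By Young's inequality,
\[
|2\zeta\,\partial\zeta\cdot(X+\sigma b)|\le\delta\zeta^2(1+|X|^2)+Cv^{-1}\q(\zeta).
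\]
Now \eqref{w-eps} follows from \eqref{split} and \eqref{identity}.

Since $\varepsilon w^{r-2}\to0$ uniformly in $\Omega$, letting $\varepsilon\to0$ gives \eqref{w-0}. The last assertion follows by mollifying $\uu$, because the map $\uu\mapsto|\uu|^{r-2}\uu$ is continuous from $L^r$ to $L^{r'}$.
\end{proof}

The second lemma is a localization procedure. It is an affine-invariant variant of the one in \cite{MPPS}, based on a slowly varying metric in the sense of \cite[Section 1.4]{Ho}. Given $\lambda\in\C$, we set
\[
\rho=v+|\lambda|,\qquad|\xi|_x=\rho(x)^{1/2}|Q(x)^{-1/2}\xi|,\qquad T_xy=x+\rho(x)^{-1/2}Q(x)^{1/2}y .
\]
For fixed $x$ we write $\hat\uu=\uu\circ T_x$ and define the operator $L_x$ by
\[
L_x\hat\uu=\rho(x)^{-1}(\A\uu-\lambda\uu)\circ T_x .
\]

\begin{lemma}\label{local}
Assume Hypotheses \ref{H}{\rm(i), (ii)}. Suppose that, for some $\eta>0$ and all $x,\xi,\xi'\in\Rd$,
\begin{equation}\label{slow}
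|D_\xi\rho(x)|\le\eta|\xi|_x\,\rho(x),\qquad|\langle D_\xi Q(x)\xi',\xi'\rangle|\le\eta|\xi|_x\langle Q(x)\xi',\xi'\rangle .
\end{equation}
Let $0<R\le1/(2\eta)$.
\begin{enumerate}[\rm(i)]
\item In $B(0,R)$ we have $L_x=\dv(\widehat Q\nabla\,\cdot\,)+\sum_j\widehat B^jD_j-\widehat V$, where
\begin{gather*}
\widehat Q(0)=I,\qquad e^{-1}I\le\widehat Q\le eI,\qquad|D_j\widehat Q|\le e^2\eta,\\
|\widehat B^j|\le e\kappa,\qquad|\widehat V|\le e(c_1+1).
\end{gather*}
In the same ball, $(N_\lambda\uu)\circ T_x$ and $\rho(x)(|\hat\uu|+|\nabla\hat\uu|+|D^2\hat\uu|)$ are comparable, with constants depending only on $d$ and $m$.
\item For every measurable $F\ge0$,
\[
e^{-2d}\int_{\Rd}F\,dx\le\int_{\Rd}\frac{1}{|B(0,R)|}\int_{B(0,R)}F(T_xy)\,dy\,dx\le e^{2d}\int_{\Rd}F\,dx .
\]
\item Let $p\in(1,\infty)$, $k\in(0,\infty]$ and $g_k=\min\{1,k/\rho\}$. For every $\uu\in W^{2,p}_{\rm loc}$,
\[
\|g_kN_\lambda\uu\|_p\le C\big(\|\lambda\uu-\A\uu\|_p+\|g_k\rho\uu\|_p\big),\qquad C=C(d,m,p,\eta,\kappa,c_1).
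\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<|\xi|_x<R$ and $n(s)=|\xi|_{x+s\xi}$ for $s\in[0,1]$. The second inequality in \eqref{slow} holds for $Q^{-1}$ too, since $D_\xi(Q^{-1})=-Q^{-1}(D_\xi Q)Q^{-1}$. Hence $|(n^2)'|\le2\eta n^3$, that is, $|(1/n)'|\le\eta$. It follows that $n\le2R$. The logarithmic derivatives of $\rho$ and of $\langle Q\xi',\xi'\rangle$ along the segment are then bounded by $2\eta R\le1$. So, for $z$ in $E(x,R):=T_x(B(0,R))=\{z:|z-x|_x<R\}$,
\begin{equation}\label{comp}
\frac1e\le\frac{\rho(z)}{\rho(x)}\le e,\qquad\frac1eQ(x)\le Q(z)\le eQ(x),\qquad\frac1e|\cdot|_x\le|\cdot|_z\le e|\cdot|_x .
\end{equation}
The chain rule gives
\begin{gather*}
\widehat Q=Q(x)^{-1/2}(Q\circ T_x)Q(x)^{-1/2},\qquad\widehat V=\rho(x)^{-1}(V\circ T_x+\lambda I),\\
\widehat B^j=\rho(x)^{-1/2}\sum_i(Q(x)^{-1/2})_{ji}\,B^i\circ T_x,
\end{gather*}
and (i) follows from \eqref{pot}, \eqref{drift}, \eqref{slow} and \eqref{comp}.

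By Fubini's theorem, the middle term in (ii) equals $\int F(z)j(z)\,dz$, where $j(z)$ is the integral of $x\mapsto|E(x,R)|^{-1}$ over the set $\{x:z\in E(x,R)\}$. By \eqref{comp}, this set contains $E(z,R/e)$ and is contained in $E(z,eR)$. On it, $e^{-d}\le|E(x,R)|/|E(z,R)|\le e^d$. Thus $e^{-2d}\le j\le e^{2d}$.

To prove (iii), take $R=1/(2\eta)$. We use the interior estimate \cite[Theorem 9.11]{GT}, whose proof applies unchanged to systems with scalar principal part. By (i) it gives, uniformly in $x$,
\[
\|\hat\uu\|^p_{W^{2,p}(B(0,R/2))}\le C\big(\|L_x\hat\uu\|^p_{L^p(B(0,R))}+\|\hat\uu\|^p_{L^p(B(0,R))}\big).
\]
We multiply by $(g_k\rho)(x)^p$, integrate in $x$ and apply (i), (ii) and \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We divide the proof into five steps. Let $\zeta_n=\zeta(\phi/n)$, where $\zeta:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then $\zeta_n\in C^1_c(\Rd)$, $\zeta_n\to1$ pointwise and
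\[
\q(\zeta_n)\le Cn^{-2}\q(\phi)\le Cn^{-2}v .
\]

{\bf Step 1.} We begin with estimates for $\uu\in C_c^\infty$. We apply Lemma \ref{weighted} in a ball $\Omega$ containing the support of $\uu$, with the cut-off function equal to $1$. An integration by parts, the inequality $\q(w)\le\q(\uu)$, \eqref{pot} and \eqref{drift} give
\[
\Big|\int_\Omega\langle\A\uu,\uu\rangle w^{p-2}dx\Big|\le C\int_\Omega(\q(\uu)+vw^2)w^{p-2}dx .
\]
Using \eqref{w-eps} with $h=1$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{sector}
\Big|\int_{\Rd}\langle\A\uu,\uu\rangle|\uu|^{p-2}dx\Big|\le-C\re\int_{\Rd}\langle\A\uu,\uu\rangle|\uu|^{p-2}dx .
\end{equation}
So $e^{i\vartheta}\A$ is dissipative on $C_c^\infty$ for small $|\vartheta|$, and $|\lambda|\|\uu\|_p\le C\|\lambda\uu-\A\uu\|_p$ for $\re\lambda\ge0$. Next, \eqref{w-0} with $h=\tilde v^{\,p-1}$ and H\"older's inequality yield $\|v\uu\|_p\le C\|\A\uu\|_p$. These two estimates prove \eqref{res} on $C_c^\infty$.

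{\bf Step 2.} We show that $(I-\A)(C_c^\infty)$ is dense in $L^p$. Let $\zz\in L^{p'}$ annihilate this space.

We recall a local regularity result for $Q$ of class $C^1$ and $1<r<\infty$ (see \cite{Ag} and \cite[Proposition 2.1]{ALM1}). Suppose that $z,g_0,\dots,g_d\in L^r_{\rm loc}$ and that $\int z\,\A_0\varphi\,dx=\int(g_0\varphi+\sum_ig_iD_i\varphi)dx$ for all test functions $\varphi$. Then $z\in W^{1,r}_{\rm loc}$. If $g_1=\dots=g_d=0$, then $z\in W^{2,r}_{\rm loc}$.

The first statement shows that $\zz\in W^{1,p'}_{\rm loc}$. The drift can then be integrated by parts, and the second statement shows that $\zz\in W^{2,p'}_{\rm loc}$. Thus $\A^*\zz=\zz$, and \eqref{w-0} for the third triple gives
\[
\delta\int_{\Rd}v\tilde v^{-1}|\zz|^{p'}\zeta_n^2dx\le Cn^{-2}\|\zz\|_{p'}^{p'} .
\]
Letting $n\to\infty$ we obtain $\zz=0$. By the Lumer--Phillips theorem and \eqref{sector}, the closure $\bm A_p$ of $(\A,C_c^\infty)$ generates an analytic contraction semigroup.

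{\bf Step 3.} We identify $\bm A_p$. By Step 1 and interior estimates, $\bm A_p$ is a restriction of $(\A,D_p(\A))$ and \eqref{res} holds on its domain. Since $I-\bm A_p$ is onto, the two operators coincide if $I-\A$ is injective on $D_p(\A)$. If $\uu\in W^{2,p}_{\rm loc}$ and $\A\uu=\uu$, then \eqref{w-0} with $h=1$ gives
\[
\delta\int_{\Rd}v|\uu|^p\zeta_n^2dx\le Cn^{-2}\int_{\Rd}\q(\phi)|\uu|^pdx .
\]
The last integral is finite if $\uu\in D_p(\A)$. It is also finite if $\uu\in D_{p,\max}$ and $\q(\phi)$ is bounded. In both cases $\uu=0$, and (a) is proved.

{\bf Step 4.} We prove (b). Let $p\le2$, and let $\uu$ and $\Omega$ be as in Step 1. By H\"older's inequality,
\[
\int_{\Omega}(v\q(\uu))^{p/2}dx\le\Big(\int_\Omega\q(\uu)w^{p-2}v^{p-1}dx\Big)^{p/2}\Big(\int_\Omega v^pw^pdx\Big)^{1-p/2}.
\]
We estimate the first factor by \eqref{w-eps} with $h=\tilde v^{\,p-1}$, let $\varepsilon\to0$ and use \eqref{res}. The result is
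\[
\|(v\q(\uu))^{1/2}\|_p\le C\|\A\uu\|_p,
\]
which extends to $D_p(\A)$ because $C_c^\infty$ is a core. By \eqref{drift}, $\sum_iB^iD_i\uu\in L^p$ for $\uu\in D_p(\A)$, so that $D_p(\A)\subset D_p$. The operator $\A_0-V$ satisfies our assumptions too, and $D_p(\A_0-V)=D_p$. Hence $(v\q(\uu))^{1/2}\in L^p$ also for $\uu\in D_p$, which gives the reverse inclusion.

Now assume Hypothesis \ref{O}. Then \eqref{slow} holds with $\lambda=0$ and $\eta=\max\{c_2,\gamma+C_\gamma c_0^{-3/2}\}$. Lemma \ref{local}(iii) with $k=\infty$, applied to $\A$ and to $\A_0-V$, shows that $D_p(\A)$ and $D_p$ are contained in $W_p$. Conversely, Lemma \ref{local}(i) at $y=0$ gives $|\A\uu|+|\A_0\uu|\le CN_0\uu$. Note that this argument does not use the condition $\Lambda_p<1$.

{\bf Step 5.} We prove (c). Fix $\lambda>0$, $\f\in C_c^\infty$ and $s>\max\{d,p,q\}$, and set $\Omega_n=B(0,n)$. By \cite[Theorem 9.15]{GT}, $\A_0$ is an isomorphism from $W^{2,s}(\Omega_n)\cap W^{1,s}_0(\Omega_n)$ onto $L^s(\Omega_n)$. The lower order terms are compact, so $\lambda-\A$ is Fredholm of index zero between these spaces. For $\uu$ in the first space, \eqref{w-0} with the cut-off function equal to $1$ gives
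\[
\|v\uu\|_{L^r(\Omega_n)}\le C\|\lambda\uu-\A\uu\|_{L^r(\Omega_n)},\qquad r\in\{p,q\},
\]
with $C$ independent of $n$. Hence the Dirichlet problem for $\lambda\uu_n-\A\uu_n=\f$ in $\Omega_n$ has a solution.

By the last estimate and interior estimates, a subsequence of $(\uu_n)$ converges weakly in $W^{2,p}_{\rm loc}$ and in $W^{2,q}_{\rm loc}$ to a solution $\uu\in D_p(\A)\cap D_q(\A)$ of $\lambda\uu-\A\uu=\f$. So the resolvents of $\bm A_p$ and $\bm A_q$ agree on $C_c^\infty$ and, by density, on $L^p\cap L^q$. The exponential formula gives the same for the semigroups.
\end{proof}

\section{Slowly varying coefficients: the whole $L^p$-scale}\label{sect-slow}

In this section we require the constants $\gamma$ and $c_2$ to be arbitrarily small, up to lower order terms. No further assumption is made on the drift.

\begin{hypo}\label{S}
For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that, on $\Rd$ and for all $\xi,\xi'\in\Rd$,
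\[
\q(v)^{1/2}\le\varepsilon v^{3/2}+C_\varepsilon,\qquad|\langle(D_\xi Q)\xi',\xi'\rangle|\le(\varepsilon\sqrt v+C_\varepsilon)|Q^{-1/2}\xi|\,\langle Q\xi',\xi'\rangle .
\]
\end{hypo}

The second inequality holds, for example, if $Q$ is uniformly elliptic and bounded together with its first derivatives.

\begin{theorem}\label{allp}
Assume Hypotheses \ref{H} and \ref{S}, and let $\Lambda_*(\kappa,\theta)<1$. Then, for every $p\in(1,\infty)$, we have $D_p=W_p=D_{p,\max}$, and $(\A,D_p)$ generates an analytic $C_0$-semigroup in $L^p$. These semigroups are consistent.
\end{theorem}

The condition $\Lambda_*<1$ holds for every $\kappa$ if $\theta\le2$, and for every $\theta$ if $\kappa<2$. We will transfer \eqref{res} from $L^2$ to $L^p$ by means of the next lemma. Its proof uses a parametrix and exponential weights, the latter as in Davies' method \cite{Da2}. What matters is that the constant is independent of $R$.

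\begin{lemma}\label{transfer}
Let $L=\Delta+\sum_jG^jD_j+G^0$, where $G^0,\dots,G^d$ are measurable complex $m\times m$ matrices on $\Rd$ with norm at most $M$. Suppose that $\|\uu\|_{1,2}\le M\|L\uu\|_2$ for all $\uu\in W^{2,2}$ with compact support in $B(0,R+1)$. Then, for $p\in(1,\infty)$,
\[
\|\uu\|_{2,p}\le C\|L\uu\|_p,\qquad C=C(d,m,p,M),
\]
for all $\uu\in W^{2,p}$ with compact support in $B(0,R)$.
\end{lemma}

\begin{proof}
By density we may assume that $\uu$ is smooth. Let $\f=L\uu$ and $n=d+1$. Cutting off the fundamental solution of $\Delta$, we get a function $K$, supported in $B(0,1/n)$, such that $\Delta K=\delta_0+K_0$ with $K_0$ smooth. Set
\[
\Gamma=C_M(|K|+|\nabla K|+|K_0|+|\nabla K_0|),
\]
where $C_M$ is large and depends only on $d$ and $M$. Then $\Gamma\in L^{n/(n-1)}$. By Young's inequality, its $n$-th convolution power satisfies $\Gamma^{*n}\le C\,\bm 1_{B(0,1)}$.

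The operator $S\bm g=\bm g-L(K*\bm g)$ satisfies $|S\bm g|\le\Gamma*|\bm g|$. The function
\[
\zz=\uu-\sum_{j=0}^{n-1}K*S^j\f
\]
belongs to $W^{2,2}$, has compact support in $B(0,R+1)$ and solves $L\zz=S^n\f$. Therefore
\begin{equation}\label{z}
\|\uu-\zz\|_{1,p}\le C\|\f\|_p,\qquad|L\zz|\le C\,\bm 1_{B(0,1)}*|\f| .
\end{equation}

Let $Z=|\zz|+|\nabla\zz|$ and $e_x(y)=\exp(-\alpha\sqrt{1+|y-x|^2})$, with $\alpha\in(0,1]$. The assumption, applied to $e_x\zz$, gives
\[
\|e_xZ\|_2\le C\|e_xL\zz\|_2+C\alpha\|e_xZ\|_2 .
\]
We fix $\alpha$ so small that the last term can be absorbed. By \eqref{z} and Minkowski's inequality,
\[
(\Gamma^{*n}*Z)(x)\le C\|e_xZ\|_2\le C\int_{\Rd}e^{-\alpha|x-y|}|\f(y)|\,dy,\qquad x\in\Rd .
\]
On the other hand, the identity $\zz=K*\Delta\zz-K_0*\zz$ shows that $Z\le\Gamma*(Z+|L\zz|)$. Iterating,
\[
Z\le\Gamma^{*n}*Z+\sum_{j=1}^n\Gamma^{*j}*|L\zz| .
\]
Hence $\|Z\|_p\le C\|\f\|_p$, and \eqref{z} gives $\|\uu\|_{1,p}\le C\|\f\|_p$. The equation then yields $\|\Delta\uu\|_p\le C\|\f\|_p$, and the Calder\'on--Zygmund inequality completes the proof.
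\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
Hypothesis \ref{S} implies Hypothesis \ref{O}. So $D_p=W_p\subset D_{p,\max}$, by Step 4 of the proof of Theorem \ref{main}. Hypothesis \ref{S} also implies that \eqref{slow} holds with a constant $\eta=\eta(\lambda)$ which tends to $0$ as $|\lambda|\to\infty$. In what follows $R\ge1$, $\re\lambda\ge0$ and $\eta R\le\varepsilon_0$, where $\varepsilon_0\le1/4$ is to be chosen. All constants, including $\varepsilon_0$, are independent of $R$, $\lambda$ and $x$.

{\bf Step 1.} We prove a local estimate in $L^p$. By \eqref{L2}, we can fix $\gamma>0$ such that $\Lambda_2(\kappa,\theta,\gamma)<1$. Estimate \eqref{res} and Lemma \ref{local}(iii), used with $1$ in place of $\eta$, give
\[
\|N_\lambda\uu\|_2\le C\|\lambda\uu-\A\uu\|_2
\]
for compactly supported $\uu\in W^{2,2}$. By Lemma \ref{local}(i), it follows that $\|\zz\|_{2,2}\le C\|L_x\zz\|_2$ for $\zz\in W^{2,2}$ with compact support in $B(0,2R)$.

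Let $L$ be obtained from $L_x$ by replacing $\widehat Q$ with $I$ and setting the other coefficients to zero outside $B(0,2R)$. For $\zz$ supported in this ball,
\[
\|L\zz-L_x\zz\|_r\le C\varepsilon_0\|\zz\|_{2,r},\qquad r\in\{2,p\}.
\]
If $\varepsilon_0$ is small, Lemma \ref{transfer} applies to $L$, with $M$ independent of $\varepsilon_0$. Decreasing $\varepsilon_0$ once more, we conclude that
\begin{equation}\label{cell}
\|\zz\|_{2,p}\le C\|L_x\zz\|_p
\end{equation}
for all $\zz\in W^{2,p}$ with compact support in $B(0,R)$.

{\bf Step 2.} We pass to a global estimate. Let $\uu\in D_{p,\max}$ and let $\chi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$. Applying \eqref{cell} to $\chi(\cdot/R)\hat\uu$, we get
\[
\|\hat\uu\|^p_{W^{2,p}(B(0,R/2))}\le C\|L_x\hat\uu\|^p_{L^p(B(0,R))}+CR^{-p}\|\hat\uu\|^p_{W^{1,p}(B(0,R))}.
\]
We multiply by $R^{-d}(g_k\rho)(x)^p$, with $k<\infty$, and integrate in $x$. By Lemma \ref{local}(i), (ii),
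\[
\|g_kN_\lambda\uu\|_p\le C\|\lambda\uu-\A\uu\|_p+CR^{-1}\|g_kN_\lambda\uu\|_p .
\]
The last norm is finite by Lemma \ref{local}(iii), since $g_k\rho\le k$. We fix $R$ so large that the last term can be absorbed. Then we fix $\lambda_0>0$ such that $\eta(\lambda)R\le\varepsilon_0$ for $|\lambda|\ge\lambda_0$. Letting $k\to\infty$, we obtain
\begin{equation}\label{global}
\|N_\lambda\uu\|_p\le C\|\lambda\uu-\A\uu\|_p,\qquad\uu\in D_{p,\max},\quad\re\lambda\ge\lambda_0 .
\end{equation}
In particular, $D_{p,\max}=W_p$.

{\bf Step 3.} We conclude by the method of continuity. For $s\in[0,1]$ the matrices $sB^i$ satisfy \eqref{drift} with the same constants. So \eqref{global} holds for the corresponding operators, uniformly in $s$. For $s=0$, Theorem \ref{main} applies with $\kappa=\theta=0$ and $\gamma$ small, and shows that $\lambda-\A_0+V:W_p\to L^p$ is onto. Hence $\lambda-\A:W_p\to L^p$ is bijective for $\re\lambda\ge\lambda_0$, and its inverse has norm at most $C/|\lambda|$ in $L^p$. As $W_p$ is dense, $(\A,W_p)$ generates an analytic $C_0$-semigroup \cite[Proposition 2.1.11]{Lu}.

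By Theorem \ref{main}(c), the same argument applies to $\lambda-\A:W_p\cap W_q\to L^p\cap L^q$ for large $\lambda$. So the resolvents, and hence the semigroups, are consistent.
\end{proof}

\begin{example}
Let $\alpha\in\R$, $\beta>0$, $a\le\alpha/4$ and
\[
Q=(1+|x|^2)^{\alpha/2}I,\qquad v=e^{(1+|x|^2)^\beta},\qquad B^i=(1+|x|^2)^a\sqrt v\,A^i,
\]
where $A^1,\dots,A^d$ are arbitrary constant symmetric matrices. Let $V$ satisfy \eqref{pot}. Hypothesis \ref{S} holds and $|\dv B|=o(v)$ at infinity. After adding a large constant to $v$ and $V$, Hypotheses \ref{H} hold with $\kappa^2=\sum_i|A^i|^2$ and $\theta=1$. Thus $(\A,D_p)$ generates an analytic semigroup for every $p\in(1,\infty)$. In \cite[Example 3.9]{ALMR} these operators are treated for $\alpha\in[0,2]$, under restrictions which link $p$ to the size of the matrices $A^i$.
\end{example}

\section{Optimality of the assumptions}\label{sect-sharp}

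Suppose that $(\A,C_c^\infty)$ has a closed extension in $L^p$ whose domain is contained in $\{\uu:v\uu\in L^p\}$. The closed graph theorem then gives
\begin{equation}\label{sep}
\|v\uu\|_p\le C(\|\uu\|_p+\|\A\uu\|_p),\qquad\uu\in C_c^\infty .
\end{equation}
So, if \eqref{sep} fails, $(\A,D_p)$ is not closed and generates no $C_0$-semigroup.

\begin{theorem}\label{sharp}
Let $d,m\ge2$, $p\in(1,\infty)$ and $\kappa,\theta,\gamma>0$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Lambda_p(\kappa,\theta,\gamma)<1$;
\item $(\A,D_p)$ generates an analytic contraction semigroup in $L^p$ whenever Hypotheses \ref{H} and \ref{O} hold with these constants;
\item estimate \eqref{sep} holds, with a constant depending on $\A$, whenever Hypotheses \ref{H} and \ref{O} hold with these constants, the coefficients are smooth, $V$ is scalar, $C_\gamma=0$ and $\q(\phi)$ is bounded.
\end{enumerate}
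\end{theorem}

We fix some notation for this section. Let $\chi\in C_c^\infty((-1,1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\chi_0\ne0$ be a scalar function in $C_c^\infty(B(0,\frac12))$. For $\theta>0$, let $n_0$ be an integer with $\theta n_0\ge\kappa\|\chi'\|_\infty$. Given $Y\in\R$, we define for $y\in\R$
\begin{gather*}
\bm\omega(y)=\cos(Yy)\bm e_1+\sin(Yy)\bm e_2,\qquad\bm\nu(y)=-\sin(Yy)\bm e_1+\cos(Yy)\bm e_2,
\end{gather*}
and $S=\bm\omega\otimes\bm\nu+\bm\nu\otimes\bm\omega$. The matrix $S$ has norm $1$ and
\begin{equation}\label{frame}
\bm\omega''=-Y^2\bm\omega,\qquad S\bm\omega'=Y\bm\omega,\qquad S'=2Y(\bm\nu\otimes\bm\nu-\bm\omega\otimes\bm\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
We already know that (i) implies (ii) and that (ii) implies (iii). We assume that $\Lambda_p\ge1$ and construct an operator which violates (iii).

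{\bf Step 1.} We choose the parameters. Let $F(t)=\max_{|b|\le\kappa}\Phi(t,b)$ for $t\in\R$, and let $\tau=1+(p-2)t$. Up to a term independent of $b$,
\[
\Phi(t,b)=\frac14\Big(\frac{\tau^2}{p-1}-1\Big)b^2-\frac{\gamma\tau}{2}b .
\]
If $\tau^2<p-1$, this function of $b$ is strictly concave. Otherwise $\gamma\tau\ne0$, and the maximum is attained only at $b=-\kappa\operatorname{sign}\tau$. In both cases the maximum point $b(t)$ is unique, and hence continuous in $t$. From
\[
\Phi(t',b(t))-\Phi(t,b(t))\le F(t')-F(t)\le\Phi(t',b(t'))-\Phi(t,b(t'))
\]
we see that $F'(t)=\partial_t\Phi(t,b(t))$. Since $F(t)\ge\theta t$, the infimum $\Lambda_p$ is attained at some $t_*\ge0$. At this point $F'(t_*)\ge0$ and $t_*F'(t_*)=0$.

Put $b=b(t_*)$, $c=\sqrt{\kappa^2-b^2}$ and $H=(p-1)\gamma$. Let $(X,Y)\in\R^2$ minimize the polynomial $P_{p,t_*}$ in \eqref{P}; in particular, $Y=(\frac12-t_*)c$. Define
\[
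\beta=-pX-(p-1)\gamma,\qquad E=X^2+\beta X+bX-Y^2+cY,\qquad G=\theta+\beta b-2cY .
\]
Expanding and using \eqref{minP}, we find that
\[
E+tG=\theta t-P_{p,t}\le\Phi(t,b),\qquad t\in\R,
\]
with equality at $t=t_*$. Hence $G=\partial_t\Phi(t_*,b)=F'(t_*)$. It follows that $G\ge0$, $t_*G=0$ and $E=\Lambda_p$.

If $t_*\le\frac12$, then $cY\ge0$. If $t_*>\frac12$, then $G=0$, that is, $-\beta b+2cY=\theta$. In both cases,
\begin{equation}\label{data}
E=\Lambda_p,\qquad\beta b-2cY\ge-\theta,\qquad|\beta b|+2cY\ge0 .
\end{equation}
We choose $b'\in\{b,-b\}$ such that $\beta b'=|\beta b|$, and set $M=b\,\bm\omega\otimes\bm\omega+b'\bm\nu\otimes\bm\nu$.

{\bf Step 2.} We define the operator. Take $\psi\in C_c^\infty((-5,5))$ such that $\psi\ge0$, $|\psi'|\le1$ and $\psi(r)=r+2$ for $|r|\le1$. Choose an increasing sequence $(s_n)$ such that $s_n-5n\ge e^{5\gamma n}$ and the intervals $[s_n-5n,s_n+5n]$ have mutual distance at least $1$. Let
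\[
\ell(s)=\sum_{n\ge1}n\,\psi\Big(\frac{s-s_n}{n}\Big),\qquad\varphi(s)=\sum_{n>n_0}\Big(1-\frac{n_0}{n}\Big)\chi\Big(\frac{s-s_n}{n}\Big).
\]
Then $\ell\ge0$ and $|\ell'|\le1$. On $I_n=[s_n-n,s_n+n]$ we have $\ell'=1$ and $\ell\ge n$. Set
\[
v=e^{\gamma\ell(s)},\qquad J=e^{(\beta-\gamma)\ell(s)},\qquad x_1=\int_0^sJ(r)\,dr .
\]
Since $J=1$ outside the intervals $[s_n-5n,s_n+5n]$, the map $s\mapsto x_1$ is a smooth diffeomorphism of $\R$. We use $(s,x')$, with $x'=(x_2,\dots,x_d)$, as coordinates in $\Rd$, so that $D_1=J^{-1}\partial_s$ and $dx=J\,ds\,dx'$. The coefficients are
\begin{gather*}
Q=v\operatorname{diag}(J^2,1,\dots,1),\qquad V=\Lambda_pvI,\\
B^1=vJ\varphi(s)M(x_2),\qquad B^2=c\,v\varphi(s)S(x_2),\qquad B^i=0\quad(i\ge3).
\end{gather*}
In the new coordinates,
\begin{equation}\label{model}
v^{-1}\A=\partial_s^2+\beta\ell'\partial_s+\Delta_{x'}+\varphi\,(M\partial_s+cSD_2)-\Lambda_p .
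\end{equation}

{\bf Step 3.} We check the hypotheses. Condition \eqref{pot} holds because $\Lambda_p\ge1$. Next, $\q(v)=v(\partial_sv)^2\le\gamma^2v^3$. The choice of $s_n$ gives $1\le v\le1+s^2$, so $\q(\phi)\le4$ for $\phi=\log(1+s^2+|x'|^2)$. Hypothesis \ref{O} holds since $|\partial_sq_{jj}|\le Cq_{jj}$ and $|\xi_1|/J\le\sqrt v\,|Q^{-1/2}\xi|$.

The first inequality in \eqref{drift} follows from the Cauchy--Schwarz inequality, since $M$ has norm $|b|$ and $b^2+c^2=\kappa^2$. As for the second one, the drift vanishes unless $s\in I_n$ for some $n>n_0$. For such $s$, \eqref{frame} and \eqref{data} give
\begin{align*}
v^{-1}\dv B&=\varphi\big[(\beta b-2cY)\,\bm\omega\otimes\bm\omega+(|\beta b|+2cY)\,\bm\nu\otimes\bm\nu\big]+\varphi'M\\
&\ge-\Big[\theta\Big(1-\frac{n_0}{n}\Big)+\frac{\kappa\|\chi'\|_\infty}{n}\Big]I\ge-\theta I .
\end{align*}

{\bf Step 4.} We show that \eqref{sep} fails. For $n>n_0$ let
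\[
\uu_n=\chi_0\Big(\frac{s-s_n}{n},\frac{x'}{n}\Big)e^{Xs}\bm\omega(x_2)\in C_c^\infty .
\]
On the support of $\uu_n$ we have $\ell'=1$ and $\varphi=1-n_0/n$. If $\ell'$ and $\varphi$ are replaced by $1$, the right-hand side of \eqref{model} maps $e^{Xs}\bm\omega$ to $(E-\Lambda_p)e^{Xs}\bm\omega=0$. Hence $|\A\uu_n|\le Cn^{-1}ve^{Xs}$ on the support of $\uu_n$.

By the definition of $\beta$, the function $v^pe^{pXs}J$ equals a constant $a_n>0$ on $I_n$. Therefore
\[
\|v\uu_n\|_p^p=a_nn^d\|\chi_0\|_p^p,\qquad\|\A\uu_n\|_p^p\le Ca_nn^{d-p},\qquad\|\uu_n\|_p\le e^{-\gamma n}\|v\uu_n\|_p .
\]
For large $n$ this contradicts \eqref{sep}.
\end{proof}

The threshold in Theorem \ref{allp} cannot be improved either, even for the Laplacian.

\begin{proposition}
Let $d\ge1$, $m\ge2$, and let $\kappa,\theta>0$ satisfy $\Lambda_*(\kappa,\theta)\ge1$. There is an operator with $Q=I$ and smooth coefficients which satisfies Hypotheses \ref{H} and \ref{S}, and for which \eqref{sep} fails for every $p\in(1,\infty)$.
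\end{proposition}

\begin{proof}
Take $Y=\min\{\kappa/2,\theta/(2\kappa)\}$, so that $2\kappa Y\le\theta$ and $\kappa Y-Y^2=\Lambda_*$. Let $g:\R\to[1,\infty)$ be smooth, with bounded derivative, and equal to $n$ on $[3n-1,3n+1]$ for every $n\ge1$. Set $v=g(x_1)^2$, $V=\Lambda_*vI$ and $B^i=0$ for $i\ge2$. Let
\[
B^1=\kappa\sum_{n>n_0}(n-n_0)\chi(x_1-3n)S(nx_1).
\]
Then $|\nabla v|\le C\sqrt v$ and $|B^1|\le\kappa\sqrt v$. For $n>n_0$ and $|x_1-3n|\le1$,
\[
|D_1B^1|\le\theta n(n-n_0)+\kappa n\|\chi'\|_\infty\le\theta v .
\]
So the hypotheses hold, with $\phi=\log(1+|x|^2)$. Let $\uu_n=\chi_0(x_1-3n,x')\bm\omega(nx_1)$. By \eqref{frame}, the terms of order $n^2$ in $\A\uu_n$ add up to $n^2(-Y^2+\kappa Y-\Lambda_*)\uu_n=0$. Thus $\|\uu_n\|_p+\|\A\uu_n\|_p\le Cn$, whereas $\|v\uu_n\|_p=n^2\|\chi_0\|_p$.
\end{proof}

Finally, for $p>2$ the equality $D_p(\A)=D_p$ does require some control on the oscillation of $Q$. We adapt an example of Meyers \cite{Me}; see \cite{MMPV} for a related construction on manifolds.

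\begin{example}\label{meyers}
Let $d=2$, $p>2$ and $\mu=1-2/p$. For $n\ge3$, let $k_n:[0,\infty)\to[\mu,1]$ be smooth, equal to $\mu$ on $[1/n,1]$, and equal to $1$ near $0$ and on $[2,\infty)$. In polar coordinates $(r,\vartheta)$ centred at $(5n,0)$, set
\[
Q=k_n(r)^{-1}e_r\otimes e_r+k_n(r)\,e_\vartheta\otimes e_\vartheta,\qquad r\le2,
\]
and let $Q=I$ outside these discs. Take $v=1$, $V=I$, $B^1=\sqrt\mu\,I$ and $B^2=0$. Then $Q$ is smooth, bounded and uniformly elliptic. Hypotheses \ref{H} hold with $\kappa=1$ and $\theta=\gamma=0$, and $\Lambda_p<1$ by \eqref{bound1}.

The function $z_n=\exp\big(\int_1^rk_n(s)s^{-1}ds\big)\cos\vartheta$ is smooth and solves $\A_0z_n=0$ for $r<2$. It is bounded by $1$ for $r\le1$ and equals $r^\mu\cos\vartheta$ for $1/n\le r\le1$. So the functions $\uu_n=\chi(r)z_n\bm e_1$ are bounded in the Banach space $D_p$, normed by $\|\uu\|_p+\|\A_0\uu\|_p$. On the other hand,
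\[
\|D_1\uu_n\|_p^p\ge2\pi\mu^p\int_{1/n}^{1/2}\frac{dr}{r}\longrightarrow\infty .
\]
By the closed graph theorem, $\A$ does not map $D_p$ into $L^p$.
\end{example}

\appendix
\section{}

\subsection{Proof of formula \eqref{minP}}\label{app-1}
Completing the squares in \eqref{P}, we find that the minimum is attained at
\[
X=-\frac{H+(r\sigma-1)b}{2(r-1)},\qquad Y=\Big(\frac12-\sigma\Big)c,
\]
and that
\[
-\min_{X,Y}P_{r,\sigma}=\frac{|H+(r\sigma-1)b|^2}{4(r-1)}-\sigma\,b\cdot H+\Big(\sigma-\frac12\Big)^2|c|^2 .
\]
For $\tau=1+(r-2)\sigma$ we have
\[
r\sigma-1-2(r-1)\sigma=-\tau,\qquad(r\sigma-1)^2=\tau^2+4(r-1)\Big[\Big(\sigma-\frac12\Big)^2-\frac14\Big].
\]
These identities give the coefficients of $b\cdot H$ and of $|b|^2$ in \eqref{minP}.

\subsection{Comparison with the assumptions in \cite{ALMR}}\label{app-2}
The drift condition in \cite[Hypotheses 3.1]{ALMR} is
\[
\sum_{h,k=1}^m\Big|\sum_{i=1}^dB^i_{hk}\eta^k_i\Big|\le\kappa_0\sqrt v\sum_{k=1}^m\langle Q\eta^k,\eta^k\rangle^{1/2},\qquad\eta^1,\dots,\eta^m\in\Rd .
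\]
By the Cauchy--Schwarz inequality, it implies the first part of \eqref{drift} with $\kappa=\sqrt m\,\kappa_0$.

The same hypotheses provide a positive function $\psi$, diverging at infinity, with $\q(\psi)\le C\psi^2\log^2\psi$. Then $\phi=\log\log(e+\psi)$ satisfies Hypothesis \ref{H}(iv), and $\q(\phi)$ is bounded.

For $p\le2$, Hypothesis \ref{H}(iii) is assumed in \cite{ALMR}. For $p>2$ it is assumed with the larger quantity $|Q|^{1/2}|\nabla v|$ in place of $\q(v)^{1/2}$. In this case it is also required, among other things, that $|\nabla Q|\le C\mu\sqrt v\,|Q|^{-1/2}$, where $\mu$ is the least eigenvalue of $Q$. This implies Hypothesis \ref{O}, because $\mu|\xi'|^2\le\langle Q\xi',\xi'\rangle$ and $|Q|^{-1/2}|\xi|\le|Q^{-1/2}\xi|$.

Finally, the numerical condition in \cite[Theorem 3.4]{ALMR} reads
\[
\frac\theta p+\frac{p-1}{p}m\kappa_0\gamma+\Theta<1,
\]
where
\[
\Theta=\begin{cases}\dfrac{1}{4(p-1)}\Big[(3-p)\gamma+\dfrac{2-p}{p}\kappa_0(\sqrt m+m)\Big]^2,&p<2,\\[4mm]
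\dfrac{p-1}{4}\gamma^2+\dfrac{p-2}{2p}\kappa_0\gamma(\sqrt m+m)+\dfrac{p-2}{4p^2}\kappa_0^2m(m+p-2),&p\ge2.\end{cases}
\]
In both cases $\Theta\ge\frac{p-1}{4}\gamma^2+\frac{(p-2)^2}{4p^2}m\kappa_0^2$. By \eqref{bound1}, that condition implies $\Lambda_p(\sqrt m\,\kappa_0,\theta,\gamma)<1$.

\end{document}
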